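\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\x}{{\rm x}}
\newcommand{\q}{{\rm q}}
\newcommand{\qa}{{\rm qa}}
\newcommand{\qc}{{\rm qc}}
\newcommand{\f}{{\rm f}}
\newcommand{\vect}{{\rm vect}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Quantum chromatic numbers via projective representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quantum, approximate quantum and commuting quantum chromatic numbers of a graph agree with their fractional versions up to a logarithmic factor which does not involve the size of the graph. In particular, the Kneser graphs $K(3r,r)$ and the shift graphs have bounded quantum chromatic number. We also exhibit graphs of vectorial chromatic number three whose commuting quantum chromatic number is arbitrarily large.
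\end{abstract}

\maketitle

\section{Introduction}

The chromatic number $\chi(G)$ of a graph $G=(V,E)$ is not bounded by any function of its fractional chromatic number $\chi_\f(G)$. The standard example is the Kneser graph $K(n,r)$, $n\ge 2r$, whose vertices are the $r$-element subsets of $\{1,\dots,n\}$, with disjoint sets adjacent. Here $\chi_\f=n/r$, while $\chi=n-2r+2$ by a theorem of Lov\'asz \cite{lo}.

In the colouring game \cite{ahks,cnmsw}, two separated players each receive a vertex and answer with a colour. Their answers must agree on equal vertices and differ on adjacent ones. The least number of colours with which entangled players can always win depends, in general, on the model of entanglement. Paulsen and Todorov \cite{pt} introduced the resulting parameters, together with a vectorial relaxation, and proved that
\begin{equation}\label{chain}
\chi_\vect(G)\le\chi_\qc(G)\le\chi_\qa(G)\le\chi_{\rm qs}(G)\le\chi_\q(G)\le\chi(G).
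\end{equation}
It is now known that $\chi_{\rm qs}=\chi_\q$ \cite{kps}, that $\chi_\vect\neq\chi_\q$ \cite{cmrssw}, and that $\chi_\qc$, $\chi_\qa$ and $\chi_\q$ are distinct (see \cite{ha}, which builds on \cite{sl,jnvwy}). Recently, Ciardo and Mottet \cite{cm} completed a programme of Ciardo \cite{ci} by showing that there are graphs with $\chi_\q=3$ and $\chi$ arbitrarily large. Their proof passes through parallel repetition and the $4$-to-$1$ games theorem of \cite{fmw}.

For $\x\in\{\q,\qa,\qc\}$, the parameter $\chi_\x$ has a fractional version $\xi_\x\le\chi_\x$ \cite{psstw}. Here $\xi_\q$ is the projective rank $\xi_\f$ of Man\v{c}inska and Roberson \cite{mr}, and $\xi_\qc$ is the tracial rank. Inequalities in the opposite direction are known for representations of rank one. For instance, Lalonde \cite{la}, extending \cite{cnmsw}, showed that a graph with an orthogonal representation in $\bb R^n$ has $\chi_\q\le n+o(n)$. As far as we know, no bound on $\chi_\q$ in terms of $\xi_\f$ alone, or even of $\chi_\f$ alone, has been available.

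In the present paper we prove that, for every graph and each of the three models,
\begin{equation}\label{main}
\xi_\x(G)\le\chi_\x(G)\le 800\,\xi_\x(G)\ln\big(400\,\xi_\x(G)\big).
\end{equation}
Thus Lov\'asz's phenomenon has no quantum counterpart. It follows that $\chi_\q(K(3r,r))$ is bounded, while $\chi(K(3r,r))=r+2$. The bound is far larger than the value $3$ in \cite{cm}. On the other hand, the graphs are explicit, the proof is short, and $\chi$ grows like $\log|V|$. We also obtain an unbounded gap between $\chi_\q$ and its oracular version, which the colourings of \cite{cm}, being oracular, do not give. A related effect was found by Flin, Li and Suomela \cite{fls} in distributed computing, where one quantum round colours directed cycles with boundedly many colours and small error.

We then show that $\xi_\x$ cannot be replaced in the upper bound by the first term of (\ref{chain}): there are graphs with $\chi_\vect=3$ and $\chi_\qc$ arbitrarily large. We have not been able to decide whether the logarithm in (\ref{main}) is needed.

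Throughout, graphs are finite and simple and have at least one edge, and $v\sim w$ denotes adjacency. Every von Neumann algebra carries a faithful normal tracial state $\tau$, and $\supp X$ is the support projection of a self-adjoint element $X$. We write $(\delta_a)$ for the canonical basis of $\bb C^k$ and $e_a=\delta_a\delta_a^*\in M_k$. We also regard $\delta_a$ as a column with entries in any unital algebra.

\section{Quantum chromatic numbers and their fractional versions}

Let $\cl C_\q$ be the class of matrix algebras, $\cl C_\qc$ the class of II$_1$ factors with separable predual, and $\cl C_\qa$ the class of those members of $\cl C_\qc$ which embed in an ultrapower of the hyperfinite II$_1$ factor. Each class is closed under tensor products, matrix amplifications and non-zero corners. The last two are also closed under tracial free products with $M_k$ (see \cite{vo} for $\cl C_\qa$). In this section $\x\in\{\q,\qa,\qc\}$ is fixed, and \emph{all algebras belong to $\cl C_\x$} unless stated otherwise.

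\begin{defn}
Let $G=(V,E)$ be a graph.

(i) A \emph{projective representation of trace $t>0$} is a family $(P_v)_{v\in V}$ of projections in an algebra $\cl M$, such that $\tau(P_v)=t$ for all $v$, and $P_vP_w=0$ whenever $v\sim w$. We let $\xi_\x(G)$ be the infimum of $1/t$ over all such families.

(ii) A \emph{signed $m$-colouring} is a family of self-adjoint elements $X_{v,j}\in\cl M$, $v\in V$, $1\le j\le m$, such that
$$\sum_{j=1}^mX_{v,j}=1\ \text{ for all }v,\qquad X_{v,j}X_{w,j}=0\ \text{ for all $j$ and all }v\sim w.$$
It is \emph{positive} if every $X_{v,j}$ is positive, and \emph{projective} if every $X_{v,j}$ is a projection.
\end{defn}

Since $G$ has an edge, $t\le1/2$. We will need the following description, due to \cite{cnmsw}, \cite{kps} and \cite{psstw} for $\x=\q$, $\qa$ and $\qc$, respectively. (In the last two cases one passes to a factor by taking a free product with the hyperfinite factor.)

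\begin{theorem}\label{known}
The number $\chi_\x(G)$ is the least $m$ for which $G$ has a projective $m$-colouring.
\end{theorem}

We turn a projective representation into a signed colouring, then into a positive one, and finally into a projective one. The first lemma puts the representation in general position. Random rotations are used in a similar way in remote state preparation \cite{bhlsw}.

\begin{lemma}\label{l_diag}
Suppose that $G$ has a projective representation of trace $t$, and let $k\ge16/t$ be an integer. Then $G$ has a projective representation $(P_v)$ of trace $t$ in an algebra $M_k(\cl N)$, whose diagonal entries $P_v^a=\delta_a^*P_v\delta_a\in\cl N$ satisfy
$$t/2\le P_v^a\le 2t,\qquad v\in V,\ 1\le a\le k.$$
\end{lemma}

\begin{proof}
Let $P$ and $e$ be free projections of traces $t$ and $\beta$, where $\beta\le t$ and $\beta+t\le1$. By \cite[Example 3.6.7]{vdn}, the spectrum of $ePe$ in the corner determined by $e$ is the interval with endpoints
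$$\big(\sqrt{t(1-\beta)}\pm\sqrt{\beta(1-t)}\big)^2.$$
For $\beta=1/k\le t/16\le1/32$, this interval lies in $[0.53t,1.57t]$. Hence
\begin{equation}\label{free}
\|e(P-\tfrac54t)e\|<\tfrac34t.
\end{equation}

Let $(P_v)$ be the given representation, in $\cl M$. If $\x\ne\q$, regard it inside the free product $\cl M*M_k$. This algebra has the form $M_k(\cl N)$, with $\cl N$ a corner, and (\ref{free}) applies to $P_v$ and $e_a$.

If $\x=\q$, let $\cl B=M_k\otimes\cl M$ and let $U_n$ be a Haar distributed unitary in $\cl B\otimes M_n$. By the theorem of Collins and Male \cite{coma}, almost surely the norm of any $*$-polynomial in $U_n$ and elements of $\cl B\otimes1$ converges to the norm obtained on replacing $U_n$ by a Haar unitary free from $\cl B$. So, for some $n$ and some value of $U_n$, inequality (\ref{free}) holds for all of the finitely many pairs $P=U_n(1\otimes P_v\otimes1)U_n^*$, $e=e_a\otimes1\otimes1$. Take $\cl N=\cl M\otimes M_n$.
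\end{proof}

The next lemma is the main step. It starts from a colouring with any number $m$ of colours. The number of colours it produces does not depend on $m$, which enters only through the norms.

\begin{lemma}\label{l_signed}
Let $t$ and $k$ be as in Lemma \ref{l_diag}, and suppose that $G$ has a projective $m$-colouring. Then $G$ has a signed $(4k+1)$-colouring with $\|X_{v,j}\|\le m/t$ for all $v$ and $j$.
\end{lemma}

\begin{proof}
Let $P_v\in M_k(\cl N)$ be as in Lemma \ref{l_diag}, and let $(Q_{v,l})_{l=1}^m$ be the given colouring, in an algebra $\cl Q$. We work in $M_m\otimes M_k(\cl N)\otimes\cl Q$, reading the index $l$ modulo $m$.

Consider the columns $y_{v,a}=P_v\delta_a(P_v^a)^{-1}$ over $\cl N$. The $a$-th entry of $y_{v,a}$ is $1$, so $y_{v,a}=\delta_a+b_{v,a}$ with $\delta_a^*b_{v,a}=0$. Moreover,
$$y_{v,a}^*y_{v,a}=(P_v^a)^{-1}\le2/t,\qquad y_{v,a}^*y_{w,a}=0\ \text{ if }v\sim w.$$
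Let $j=(a,\sigma,\epsilon)$, where $1\le a\le k$, $\sigma\in\{0,1\}$ and $\epsilon=\pm1$, and set
$$z_{v,j,l}=\delta_{l+\sigma}\otimes\delta_a+\epsilon\,\delta_l\otimes b_{v,a}.$$
Since $\delta_a^*b_{v,a}=0$, we have, for all $v$ and $w$,
\begin{equation}\label{gram}
z_{v,j,l}^*\,z_{w,j,l'}=\begin{cases}1+b_{v,a}^*b_{w,a}=y_{v,a}^*y_{w,a}&\text{if }l=l',\\0&\text{otherwise.}\end{cases}
\end{equation}
Put $D_{v,l}=\sum_{i=1}^l(1-mQ_{v,i})$. Then $D_{v,0}=D_{v,m}=0$ and $\|D_{v,l}\|\le m$. Define
$$X_{v,j}=\frac{(-1)^\sigma}{2}\sum_{l=1}^m z_{v,j,l}z_{v,j,l}^*\otimes D_{v,l},\qquad X_{v,0}=m\sum_{l=1}^m e_l\otimes1\otimes Q_{v,l}.$$
By (\ref{gram}), $X_{v,j}X_{w,j}=0$ if $v\sim w$. Also by (\ref{gram}), the summands of $X_{v,j}$ have orthogonal ranges, so $\|X_{v,j}\|\le m/t$. Both properties are clear for $X_{v,0}$.

It remains to compute the sum. Summing over $\epsilon$ removes the cross terms:
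$$\sum_\epsilon X_{v,(a,\sigma,\epsilon)}=(-1)^\sigma\sum_l\big(e_{l+\sigma}\otimes e_a+e_l\otimes b_{v,a}b_{v,a}^*\big)\otimes D_{v,l}.$$
Summing over $\sigma$ removes the terms containing $b_{v,a}$. Summing over $a$ then gives
$$\sum_l(e_l-e_{l+1})\otimes1\otimes D_{v,l}=\sum_le_l\otimes1\otimes(1-mQ_{v,l})=1-X_{v,0}.\qedhere$$
\end{proof}

To restore positivity, we first cover the identity up to a small error in norm, and apply the signed colouring only to the error.

\begin{lemma}\label{l_pos}
Under the hypotheses of Lemma \ref{l_signed}, let $\Lambda=(4k+1)m/t$ and let $r$ be an integer with $(4/3)^r\ge\Lambda+1$. Then $G$ has a positive $(kr+4k+1)$-colouring.
\end{lemma}

\begin{proof}
Let $P_v\in M_k(\cl N)$ be as in Lemma \ref{l_diag}, let $\omega$ be a primitive $k$-th root of unity, and put $U=\sum_a\omega^ae_a$. For $1\le h\le k$, let $A_{v,h}=(2tk)^{-1}U^hP_vU^{-h}$. Then
$$Y_v:=1-\sum_hA_{v,h}=1-\frac1{2t}\sum_ae_a\otimes P_v^a$$
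satisfies $0\le Y_v\le3/4$. For $1\le i\le r$, set
$$A_{v,i,h}=Y_v^{\otimes(i-1)}\otimes A_{v,h}\otimes1^{\otimes(r-i)},\qquad Z_v=Y_v^{\otimes r}.$$
These operators are positive, and $A_{v,i,h}A_{w,i,h}=0$ if $v\sim w$. By telescoping, $\sum_{i,h}A_{v,i,h}=1-Z_v$. Finally, $Z_v\le(\Lambda+1)^{-1}$, that is, $Z_v\le\Lambda^{-1}(1-Z_v)$.

Let $(X_{v,j})$ be the signed colouring of Lemma \ref{l_signed}, and put $L_v=\Lambda^{-1}\sum_j|X_{v,j}|$, so that $0\le L_v\le1$. Consider the $kr+4k+1$ operators
$$A_{v,i,h}\otimes(1-L_v),\qquad B_{v,j}=Z_v\otimes X_{v,j}+\Lambda^{-1}(1-Z_v)\otimes|X_{v,j}|.$$
Their sum is
$$(1-Z_v)\otimes(1-L_v)+Z_v\otimes1+(1-Z_v)\otimes L_v=1.$$
They are positive, because $B_{v,j}\ge Z_v\otimes(X_{v,j}+|X_{v,j}|)\ge0$. The support of $B_{v,j}$ lies under $1\otimes\supp X_{v,j}$, so $B_{v,j}B_{w,j}=0$ if $v\sim w$. The corresponding relation for the first family follows from that for $A_{v,i,h}$.
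\end{proof}

Naimark's dilation makes a POVM projective, but it creates new space which must itself be coloured. We avoid this by dilating only on a small subspace, and borrowing the extra room from a colour class that is already in place.

\begin{lemma}\label{l_proj}
Suppose that $G$ has a projective representation of trace $t$ and a positive $p$-colouring. If $s\in\bb N$ and $p(1-t)^s\le t$, then $G$ has a projective $(s+2p)$-colouring.
\end{lemma}

\begin{proof}
Let $P_v\in\cl M$ be the representation and $E_{v,j}\in\cl P$ the positive colouring. In $\cl M^{\otimes s}$, set
$$W_{v,i}=(1-P_v)^{\otimes(i-1)}\otimes P_v\otimes1^{\otimes(s-i)}\quad(1\le i\le s),\qquad R_v=(1-P_v)^{\otimes s}.$$
These projections sum to $1$, and $W_{v,i}W_{w,i}=0$ if $v\sim w$. We work in the finite factor $\cl F=\cl M^{\otimes s}\otimes\cl P\otimes M_2$, and denote the diagonal matrix units of $M_2$ by $e_0$ and $e_1$.

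Fix $v\in V$ and $\sigma\in\{0,1\}$, and let $\rho=R_v\otimes1\otimes e_\sigma$. Since $(p-1)\tau(R_v)\le\tau(W_{v,1})$, there is a projection
$$\kappa_{v,\sigma}\le W_{v,1}\otimes1\otimes e_{1-\sigma}$$
which is the sum of $p-1$ orthogonal projections, each equivalent to $\rho$. So the corner of $\cl F$ determined by $\rho+\kappa_{v,\sigma}$ contains $p\times p$ matrix units $(f_{ij})$ with $f_{11}=\rho$ and $\sum_jf_{jj}=\rho+\kappa_{v,\sigma}$.

The positive operators $T_j=R_v\otimes E_{v,j}\otimes e_\sigma$ sum to $\rho$. Hence $\sum_jf_{j1}T_j^{1/2}$ is a partial isometry with initial projection $\rho$. By finiteness, it equals $u\rho$ for a unitary $u$ of that corner. The projections $\Pi_{v,\sigma,j}=u^*f_{jj}u$ sum to $\rho+\kappa_{v,\sigma}$ and satisfy $\rho\,\Pi_{v,\sigma,j}\,\rho=T_j$. In particular, $\Pi_{v,\sigma,j}$ annihilates $\rho-\supp T_j$, and therefore
\begin{equation}\label{under}
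\Pi_{v,\sigma,j}\le 1\otimes\supp E_{v,j}\otimes e_\sigma+W_{v,1}\otimes1\otimes e_{1-\sigma}.
\end{equation}
For fixed $\sigma$ and $j$, the projections on the right of (\ref{under}) are orthogonal at adjacent vertices. Hence so are those on the left.

The required colouring consists of the $2p$ projections $\Pi_{v,\sigma,j}$, the projection $W_{v,1}\otimes1\otimes1-\kappa_{v,0}-\kappa_{v,1}$, and the projections $W_{v,i}\otimes1\otimes1$ for $2\le i\le s$.
\end{proof}

\begin{theorem}\label{th_main}
Let $G$ be a graph and $\x\in\{\q,\qa,\qc\}$. Then
$$\xi_\x(G)\le\chi_\x(G)\le800\,\xi_\x(G)\ln\big(400\,\xi_\x(G)\big).$$
\end{theorem}

\begin{proof}
Let $m=\chi_\x(G)$. By Theorem \ref{known}, $G$ has a projective $m$-colouring $(Q_{v,l})$. The projections $\sum_le_l\otimes Q_{v,l}$ form a projective representation of trace $1/m$. This gives the first inequality, which is known \cite{mr,psstw}.

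Now suppose that $G$ has a projective representation of trace $t=1/c$, so that $c\ge2$. It suffices to show that $m\le800c\ln(400c)$, and we may assume that $m\ge70c$. Take $k=\lceil16c\rceil\le17c$. In Lemma \ref{l_pos} we then have $\Lambda+1\le70c^2m\le m^3$, so we can choose $r\le10.43\ln m+1$. As $m\ge140$, we obtain a positive $p$-colouring with
$$p\le17c\,(10.43\ln m+5)+1\le195c\ln m.$$
Lemma \ref{l_proj} applies with $s=\lceil c\ln(cp)\rceil$. Since $cp\le m^3$, we have $s\le4c\ln m$. By the minimality of $m$,
$$m\le s+2p\le a\ln m,\qquad\text{where }a=400c.$$
The inequality $\ln y\le y-1$, with $y=m/(2a)$, gives $\ln m\le m/(2a)+\ln a$. Thus $m\le2a\ln a$.
\end{proof}

The projective rank is multiplicative under the lexicographic product \cite{cmrssw,psstw}. So the logarithm disappears on passing to powers.

\begin{corollary}
If $G^{[n]}$ is the $n$-th lexicographic power of a graph $G$, then $\lim_{n}\chi_\q(G^{[n]})^{1/n}=\xi_\f(G)$.
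\end{corollary}

\section{Connections with Kneser graphs and shift graphs}

A fractional colouring gives a projective representation by diagonal matrices, so $\xi_\f\le\chi_\f$. Theorem \ref{th_main} therefore applies to classical families of graphs.

\begin{corollary}\label{c_kneser}
For every graph $G$, we have $\chi_\q(G)\le800\chi_\f(G)\ln(400\chi_\f(G))$. In particular, for every $r$, the graph $G=K(3r,r)$ satisfies
$$\chi_\q(G)<2\cdot10^4,\qquad\chi(G)=r+2>\tfrac13\log_2|V|.$$
\end{corollary}

\begin{proof}
For the second statement, assign to an $r$-element set the corresponding diagonal projection in $M_{3r}$, which has trace $1/3$. Note that $2400\ln1200<2\cdot10^4$ and $|V|\le2^{3r}$, and use \cite{lo}.
\end{proof}

Call a projective colouring $(P_{v,j})$ \emph{oracular} if $P_{v,i}$ commutes with $P_{w,j}$ for all $i,j$ whenever $v\sim w$. Let $\chi_{\rm or}(G)$ be the least number of colours in an oracular colouring by matrices. Then $\chi_\q\le\chi_{\rm or}\le\chi$, and the second gap is unbounded by \cite{cm}. We show that the first one is unbounded as well.

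For $n\ge3$, the \emph{shift graph} $S_n$ has as vertices the pairs $(a,b)$ with $1\le a<b\le n$, and its edges join $(a,b)$ to $(b,c)$. The lower bound below is an operator version of the classical argument for arc graphs \cite{he}.

\begin{proposition}\label{p_shift}
For all $n\ge3$, we have $\chi_\q(S_n)<2.4\cdot10^4$, while
$$\chi_{\rm or}(S_n)=\chi(S_n)=\lceil\log_2n\rceil.$$
\end{proposition}

\begin{proof}
For $A\subseteq\{1,\dots,n\}$, the set $\{(a,b):a\in A,\ b\notin A\}$ is independent. Each vertex lies in a quarter of these sets, so $\chi_\f(S_n)\le4$ and Corollary \ref{c_kneser} gives the first claim. Colouring $(a,b)$ by the highest binary digit in which $a-1$ and $b-1$ differ shows that $\chi(S_n)\le\lceil\log_2n\rceil$.

Let $(P_{(a,b),j})$ be an oracular $m$-colouring. Let $\cl A_b$ be the unital $*$-algebra generated by all $P_{(b,c),i}$, with $c>b$ and $1\le i\le m$. Let $z_{b,j}$ be the central projection of $\cl A_b$ which is the unit of the ideal generated by $\{P_{(b,c),j}:c>b\}$. If $a<b$, then $P_{(a,b),j}$ commutes with $\cl A_b$ and annihilates the generators of this ideal. Hence
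$$z_{a,j}P_{(a,b),j}=P_{(a,b),j},\qquad P_{(a,b),j}z_{b,j}=0.$$
For $J\subseteq\{1,\dots,m\}$, put $z_{b,J}=\prod_{j\in J}z_{b,j}\prod_{j\notin J}(1-z_{b,j})$. If $a<b$, then
$$z_{a,J}z_{b,J}=\sum_jz_{a,J}P_{(a,b),j}z_{b,J}=0,$$
since $P_{(a,b),j}z_{b,J}=0$ for $j\in J$, and $z_{a,J}P_{(a,b),j}=0$ for $j\notin J$. Thus $\sum_bz_{b,J}\le1$ for each $J$. As $\sum_Jz_{b,J}=1$ for each $b$, we conclude that $n\le2^m$.
\end{proof}

\begin{remark}
Every projective $3$-colouring is oracular (see \cite{ha}). Hence $\chi_\q(S_n)\ge4$ for $n>8$, and the constant in Proposition \ref{p_shift} cannot be lowered to $3$.
\end{remark}

\section{A comparison with the vectorial chromatic number}

Following \cite{pt}, $\chi_\vect(G)$ is the least $c$ for which there are vectors $u_{v,i}$, $v\in V$, $1\le i\le c$, with the following properties. All their inner products are non-negative; $\sum_iu_{v,i}$ is a unit vector independent of $v$; $u_{v,i}\perp u_{v,j}$ for $i\ne j$; and $u_{v,i}\perp u_{w,i}$ for $v\sim w$.

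Let $N$ be a multiple of $40$ and put $\alpha=9/10$. Let $H_N$ be the graph on $\{-1,1\}^N$ in which $v\sim w$ if $\langle v,w\rangle=-\alpha N$. Thus adjacent vertices differ in exactly $19N/20$ coordinates, which is an even number. Frankl and R\"odl \cite{fr} showed that $\chi(H_N)\to\infty$. We follow the plan of \cite{bhm}, where results of this kind are derived from reverse hypercontractivity. In place of that inequality we use an estimate for determinants.

Let $\cl M$ be a tracial von Neumann algebra. We regard a function $g:\{-1,1\}^N\to\cl M$ as an element of $\ell^\infty(\{-1,1\}^N)\otimes\cl M$, with the trace $\tau(g)=\bb E_v\tau(g(v))$. Write $g(v)=\sum_Sv^Sg_S$, where $S\subseteq\{1,\dots,N\}$ and $v^S=\prod_{i\in S}v_i$. For $z\in\bb C$, set
$$T_zg(v)=\sum_Sz^{|S|}v^Sg_S=\bb E_w\Big(\prod_i(1+zw_i)\Big)g(vw).$$
If $z\in[-1,1]$, then $T_z$ is a convex combination of translations.

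\begin{lemma}\label{l_det}
For each $s\in(0,1)$ there is $\gamma>0$, depending only on $s$, with the following property. If $0\le g\le1$ and $\bb E_vg(v)\ge\eta$ for a scalar $\eta>0$, then $\tau(\log T_sg)\ge\gamma^{-1}\ln\eta$.
\end{lemma}

\begin{proof}
Let $u(z)=\tau(\log|T_zg|)$ be the logarithm of the Fuglede--Kadison determinant. Since $T_zg$ is a polynomial in $z$, the function $u$ is subharmonic \cite{br}. Indeed, if $A=T_zg$ and $A'$ is its derivative in $z$, then
$$\partial\bar\partial\,\tau\big(\log(A^*A+\epsilon)\big)=\epsilon\,\tau\big((A^*A+\epsilon)^{-1}A'^*(AA^*+\epsilon)^{-1}A'\big)\ge0,$$
and $2u$ is the decreasing limit of these functions as $\epsilon\to0$.

We have $u(0)\ge\ln\eta$. For $|z|\le1$, Jensen's inequality and Parseval's identity give $u(z)\le\ln\|T_zg\|_2\le0$. If $s\le s'<1$, then $T_{s'}g\ge(1-s')^N\eta$ is positive and invertible, and $T_sg=T_{s/s'}T_{s'}g$ is a convex combination of its translates. By the operator concavity of the logarithm, $u(s')\le u(s)$.

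Let $I=[s,(1+s)/2]$, and let $\gamma>0$ be the harmonic measure of $I$, seen from $0$, in the unit disc with $I$ removed. We have shown that $u\le u(s)$ on $I$ and $u\le0$ on the unit circle. The two constants theorem \cite[Section 4.3]{ra} now gives $\ln\eta\le u(0)\le\gamma u(s)$.
\end{proof}

\begin{theorem}\label{th_vect}
We have $\chi_\vect(H_N)\le3$ for all $N$, while $\xi_\qc(H_N)\to\infty$. In particular, $\chi_\qc(H_N)\to\infty$.
\end{theorem}

\begin{proof}
The function $\phi(\rho)=(4\alpha^3\rho+\rho^4)/(6\alpha^4)$ has minimum value $\phi(-\alpha)=-1/2$, and $\phi(1)<1$. By Schur's product theorem, the matrix $\big(\phi(\langle v,w\rangle/N)\big)_{v,w}$ is positive. Raising its diagonal entries to $1$, we obtain real unit vectors $\zeta_v$ with $\langle\zeta_v,\zeta_w\rangle\ge-1/2$, and with equality if $v\sim w$. Let $\omega_1,\omega_2,\omega_3\in\bb R^2$ be unit vectors with sum zero, and put $u_{v,i}=\frac13(1\oplus\sqrt2\,\zeta_v\otimes\omega_i)$. Then $\sum_iu_{v,i}=1\oplus0$ and
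$$\langle u_{v,i},u_{w,j}\rangle=\tfrac19\big(1+2\langle\zeta_v,\zeta_w\rangle\langle\omega_i,\omega_j\rangle\big).$$
It follows that $\chi_\vect(H_N)\le3$.

Suppose that, for some $t>0$ and infinitely many $N$, the graph $H_N$ has a projective representation $(P_v)$ of trace at least $t$ in a II$_1$ factor. Define $f=f_N$ by $f(v)=P_v$ if $\prod_iv_i=1$, and $f(v)=0$ otherwise. The numbers $\mu_S=\tau(f_S^2)\ge0$ have sum at most $1$, and $\mu_S=\mu_{S^c}$. We claim that
\begin{equation}\label{noise}
\sum_S(-\alpha)^{|S|}\mu_S\longrightarrow0\qquad(N\to\infty).
\end{equation}
Let $J$ be a uniformly random set of $19N/20$ coordinates, and put $\lambda_{|S|}=\bb E(-1)^{|S\cap J|}$. Averaging the relation $\tau(f(v)f(w))=0$ over the edges gives $\sum_S\lambda_{|S|}\mu_S=0$. Since $|J|$ is even, $\lambda_{N-k}=\lambda_k$. By this symmetry, (\ref{noise}) will follow once we show that
\begin{equation}\label{kraw}
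\max_{k\le N/2}|\lambda_k-(-\alpha)^k|\longrightarrow0.
\end{equation}
For fixed $k$, clearly $\lambda_k\to(-\alpha)^k$. If $k_0\le|S|\le N/2$, choose $k_0$ disjoint pairs of coordinates, each having exactly one element in $S$. Interchanging the elements of the first pair which is split by $J$ is an involution that reverses the sign of $(-1)^{|S\cap J|}$. So $|\lambda_{|S|}|$ is at most the probability that no pair is split. This probability does not depend on $S$ and tends to $(181/200)^{k_0}$. As $k_0$ is arbitrary, (\ref{kraw}) follows.

Let $s=\sqrt\alpha$, and consider the positive contractions
$$A_N=T_sf,\qquad B_N=T_{-s}f,\qquad F_N=\bb E_vf(v).$$
They define elements $A$, $B$ and $F$ of a tracial ultraproduct. By (\ref{noise}), $\tau(AB)=0$, and so $AB=0$. Let $e=\supp F$; then $\tau(e)\ge\tau(F)\ge t/2$. We will show that $\supp A=\supp B=e$, which is a contradiction.

Since $\bb E_vA_N(v)=F_N$, we have $\tau(Ah(F))=\tau(Fh(F))$ for all continuous $h$, and hence for all bounded Borel $h$. Thus $\tau(A(1-e))=0$, that is, $\supp A\le e$.

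Fix $\eta\in(0,1)$. Let $g_N$ be the spectral projection of $F_N$ for $[\eta,1]$, and let $g$ be the corresponding projection of the ultraproduct. Apply Lemma \ref{l_det} to $g_Nfg_N$, in the corner determined by $g_N$ (if it is non-zero). Taking logarithms in that corner, we obtain
$$\tau\big(\log(g_NA_Ng_N+\epsilon g_N)\big)\ge\tau(g_N)\gamma^{-1}\ln\eta\ge\gamma^{-1}\ln\eta$$
for every $\epsilon>0$. This inequality passes to the ultraproduct, and letting $\epsilon\to0$ shows that $\supp(gAg)=g$. Hence
$$\tau(\supp A)\ge\tau(g)\ge\tau\big(1_{(\eta,1]}(F)\big).$$
Letting $\eta\to0$, we get $\tau(\supp A)\ge\tau(e)$, and so $\supp A=e$. Since $B_N(v)=A_N(-v)$, the same argument gives $\supp B=e$.
\end{proof}

\begin{remark}
A graph with $\chi_\vect\le2$ is bipartite \cite[Theorem 4.6]{pt}. So $\chi_\vect(H_N)=3$ for large $N$, and the value $3$ in Theorem \ref{th_vect} is optimal.
\end{remark}

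\section{Conclusions and Questions}

By Theorem \ref{th_main}, each of $\chi_\q$, $\chi_\qa$ and $\chi_\qc$ is bounded on a class of graphs precisely when its fractional version is. The natural sharp form of this statement is a linear bound, which we have neither proved nor disproved. The logarithm enters twice, in Lemma \ref{l_pos} and in Lemma \ref{l_proj}.

\begin{question}
Is there a constant $K$ such that $\chi_\q(G)\le K\xi_\f(G)$ for every graph $G$? Is this so for Kneser graphs?
\end{question}

The first and the last gap in (\ref{chain}) are now both known to be unbounded. Theorem \ref{th_main} reduces the two remaining cases to questions about one projection per vertex.

\begin{question}
Is $\xi_\qa$ bounded by a function of $\xi_\qc$? Is $\xi_\f$ bounded by a function of $\xi_\qa$?
\end{question}

A perturbation lemma stated in \cite[Section 3]{dp} would give $\xi_\f=\xi_\qa$, and hence $\chi_\q=O(\chi_\qa\log\chi_\qa)$ by Theorem \ref{th_main}. The proof in the arXiv version bounds a supremum of projections by their sum, which can fail for non-commuting projections. We have therefore not used that lemma, and we do not claim this consequence.

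\end{document}
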